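\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\bA}{\mathbf A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
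\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\title{Regular homomorphisms, singular parameter spaces,\\ and imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular homomorphism to an abelian variety $A/K$ turns a family of cycles over a smooth geometrically connected base into a morphism from that base to a torsor under $A$. We remove the smoothness hypothesis. The base may be any normal variety, any weakly normal variety if $K$ is perfect, and any variety in characteristic $p$ once the family is multiplied by a power of $p$. We then show that the restrictions are necessary. Over every imperfect field there is a smooth projective variety with a regular homomorphism in codimension $2$ that does not extend to the algebraic closure, and whose geometric algebraic representative has no model over the ground field. In particular, algebraic representatives do not commute with inseparable base change.
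\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, an algebraic closure $K^a$, and the separable closure $K^s\subseteq K^a$. Varieties are separated, of finite type and geometrically reduced. For a smooth proper variety $X/K$, we write $\A^i\subseteq\CH^i$ for the algebraically trivial classes.

A \emph{regular homomorphism over $K$} to an abelian variety $A/K$ is a Galois-equivariant homomorphism $\phi\colon\A^i(X_{K^s})\to A(K^s)$ such that $t\mapsto\phi(Z_t-Z_{t_0})$ is a morphism whenever $(T,t_0)$ is a smooth connected pointed $K^s$-variety and $Z\in\CH^i(T\times X_{K^s})$. An initial one is called an \emph{algebraic representative}, and its target is denoted $\Ab^i_{X/K}$. It exists for $i=2$, by Murre \cite{Mur} over algebraically closed fields and by Achter, Casalaina-Martin and Vial \cite{ACMVf} in general. It commutes with separable extensions of $K$ \cite{ACMVf}.

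Torsors under such abelian varieties obstruct rationality and the existence of cycles over $K$. Hassett and Tschinkel \cite{HT} attach torsors under the intermediate Jacobian to components of the Chow variety when $K\subseteq\mathbb C$. Benoist and Wittenberg \cite{BW} obtain torsors for geometrically rational threefolds over any field, from a representable Chow functor. The closest result to ours is \cite[Thm.~A]{ACMVt}: for any $\phi$, any \emph{smooth} geometrically connected $T/K$ and any $Z\in\CH^i(T\times X)$, there are an $A$-torsor $A^{(T,Z)}$ and a $K$-morphism $T\to A^{(T,Z)}$, and the class of the torsor is additive in $(T,Z)$.

Natural parameter spaces, such as Hilbert schemes, are seldom smooth, and our aim is to determine how far smoothness can be relaxed. By a \emph{family} $Z$ over a finite type $K$-scheme $T$ we mean a collection of classes $Z_{T'}\in\CH^i(T'\times X)$, one for each morphism $T'\to T$ from a regular quasi-projective $K$-scheme, compatible with Gysin pull-back. A class in $\CH^i(T\times X)$ defines a family if $T$ is smooth. For any $T$, so do flat families of subschemes of pure codimension $i$, and Chern classes of perfect complexes on $T\times X$. Recall that a variety is \emph{weakly normal} if every finite birational universal homeomorphism from a reduced scheme onto it is an isomorphism; in characteristic zero this means seminormal.

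\begin{teoalpha}\label{T:A}
Let $X/K$ be a smooth proper variety and $\phi\colon\A^i(X_{K^s})\to A(K^s)$ a regular homomorphism over $K$. There are a smooth commutative $K$-group scheme $\bA$ with identity component $A$, and an equivariant extension $\Phi\colon\CH^i(X_{K^s})\to\bA(K^s)$ of $\phi$, with the following properties. Say that a family $Z$ over a variety $T$ is \emph{represented} if there is a $K$-morphism $\psi_Z\colon T\to\bA$, necessarily unique, with $\psi_Z(t)=\Phi(Z_t)$ for all $t\in T^{\sm}(K^s)$.
\begin{enumerate}[label=(\alph*)]
\item If $T$ is normal, then $Z$ is represented.
\item If $K$ is perfect and $T$ is weakly normal, then $Z$ is represented, and $\psi_Z(t)=\Phi(Z_t)$ for all $t\in T(K^s)$.
\item If $K$ has characteristic $p>0$ and $T$ is any variety, then $p^nZ$ is represented for $n\gg0$.
\item If $T$ is geometrically connected and $Z$ is represented, then $\psi_Z$ maps $T$ into a component $A^{(T,Z)}$ of $\bA$ which is an $A$-torsor. For two such pairs, the family $Z_1\boxplus Z_2=\pr_1^*Z_1+\pr_2^*Z_2$ over $T_1\times T_2$ is represented, and in $H^1(K,A)$ we have
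\[
[A^{(T_1,Z_1)}]+[A^{(T_2,Z_2)}]=[A^{(T_1\times T_2,\,Z_1\boxplus Z_2)}].
\]
\end{enumerate}
\end{teoalpha}

For smooth $T$ this recovers \cite[Thm.~A]{ACMVt}. The construction of $\bA$ is formal, and a group scheme of this kind is announced in \cite{ACMVt} as work in progress.

One would like to have (b) over every field, and to allow regular parameter schemes that are not geometrically reduced. This is a question about inseparable base change. Benoist and Wittenberg record in the introduction of \cite{BW} that it is not known whether $(\Ab^2_{X/K})_{K^a}$ is isomorphic to $\Ab^2_{X_{K^a}/K^a}$, and give this as their reason for building a different theory. The same difficulty is noted in \cite[\S3.3]{ACMVt}. We show that all of these statements fail, over every imperfect field.

\begin{teoalpha}\label{T:B}
Let $K$ be an imperfect field. There are a smooth projective geometrically connected variety $X/K$, an abelian variety $B/K$, and a regular homomorphism $\phi\colon\A^2(X_{K^s})\to B(K^s)$ over $K$, such that the following hold.
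\begin{enumerate}[label=(\alph*)]
\item There are an abelian variety $J/K$, a class $Z\in\CH^2(J\times X)$ with $Z_0=0$, a finite extension $L/K$ and a point $\sigma\in J(L)$ with
\[
Z_\sigma=0\ \text{ in }\CH^2(X_L),\qquad\text{but}\qquad\psi_Z(\sigma)\ne0\ \text{ in }B(L).
\]
Hence $\phi$ does not extend to a regular homomorphism over $K^a$, and the assignment $Z\mapsto\psi_Z$ has no functorial extension to regular parameter schemes.
\item Some family over a geometrically integral, weakly normal variety is not represented.
\item The abelian variety $\Ab^2_{X_{K^a}/K^a}$ has no model over $K^s$. In particular, it is not isomorphic to $(\Ab^2_{X/K})_{K^a}$.
\end{enumerate}
\end{teoalpha}

Thus Theorem~\ref{T:A}(b) holds over $K$ if and only if $K$ is perfect, and the same is true of base change for $\Ab^2$. Part (c) also shows that no other definition of an intermediate Jacobian over $K$ can recover Murre's over $K^a$ for all $X$. Our examples have large dimension, and we do not decide what happens for threefolds.

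We prove Theorem~\ref{T:A} in \S\ref{S:torsors} and Theorem~\ref{T:B} in \S\ref{S:insep}. The example is a Severi--Brauer scheme over a product of varieties of Godeaux--Serre type. We control its cycles with a differential in the Hochschild--Kostant--Rosenberg spectral sequence, whose nonvanishing for $B\mu_p$ was discovered by Antieau, Bhatt and Mathew \cite{ABM}. This differential plays the part that Steenrod operations play in the work of Atiyah--Hirzebruch \cite{AH} and Benoist--Ottem \cite{BO}.

\section{Torsors and singular parameter spaces}\label{S:torsors}

\subsection{The group scheme}
Consider the discrete Galois module
\[
E=\bigl(A(K^s)\oplus\CH^i(X_{K^s})\bigr)\big/\{(\phi(z),-z):z\in\A^i(X_{K^s})\}.
\]
It is an extension of $\CH^i(X_{K^s})/\A^i(X_{K^s})$ by $A(K^s)$. Each coset of $A(K^s)$ is the set of points of an $A_{K^s}$-torsor, and the disjoint union of these torsors is a smooth group scheme with a semilinear Galois action. Its components are projective and have finite orbits, so it descends to a group scheme $\bA$ over $K$ with $\bA(K^s)=E$. Let $\Phi(z)$ be the class of $(0,z)$.

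If $T$ is smooth, then $t\mapsto\Phi(Z_t)=\Phi(Z_{t_0})+\phi(Z_t-Z_{t_0})$ is a morphism on each component of $T_{K^s}$. It is Galois-equivariant, so $Z$ is represented.

\subsection{Beyond smoothness}
Let $Z$ be a family over a variety $T$. Let $\tilde T\subseteq T\times\bA$ be the closure of the graph of the morphism $T^{\sm}\to\bA$ just obtained. The projection $\tilde T\to T$ is proper and birational. Let $p$ denote the characteristic exponent of $K$.

\begin{lem}\label{L:graph}
Suppose $K=K^s$. If $(t,a)$ and $(t,a')$ lie in $\tilde T(K^a)$, then $a-a'$ is killed by a power of $p$. If $K=K^a$, then $a=\Phi(Z_t)$.
\end{lem}

\begin{proof}
We may assume that $t$ is not an isolated point. There is an integral, generically smooth curve in $\tilde T$ that passes through $(t,a)$ and meets the preimage of $T^{\sm}$. To find one, take a projective model of an affine neighbourhood of $(t,a)$ in a component of $\tilde T$, blow up the point, and cut by general hyperplanes. By Bertini's theorems the resulting curve is integral and generically smooth, and it meets the exceptional divisor.

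Let $C^\circ$ be the normalization of the curve in $\tilde T$, let $c\in C^\circ$ lie over $(t,a)$, and let $C$ be the regular projective model of $C^\circ$. Extend $Z_{C^\circ}$ to a class on $C\times X$. Writing $c$ as a difference of very ample divisors and applying Bertini again, we obtain a linear equivalence $c\sim\sum n_jc_j$ on $C$, where the $c_j\in C^\circ(K)$ lie over points $t_j\in T^{\sm}(K)$. Hence, with $N$ denoting push-forward to $X$,
\[
\sum n_jZ_{t_j}=N(Z_c)=[\kappa(c):\kappa(t)]\,N(Z_t)\quad\text{in }\CH^i(X).
\]
The map $C^\circ\to\bA$ extends to the normalization of $C_{K^a}$, and a morphism from a smooth projective curve to a torsor under an abelian variety respects linear equivalence. Therefore
\[
[\kappa(c):K]\,a=\sum n_j\Phi(Z_{t_j})=[\kappa(c):\kappa(t)]\,\Phi(N(Z_t)).
\]
All the degrees here are powers of $p$, and they equal $1$ if $K=K^a$. Both assertions follow.
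\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By uniqueness and Galois descent, we may assume $K=K^s$ in (a)--(c). Consider the difference map $\delta\colon\tilde T\times_T\tilde T\to\bA$. By Lemma~\ref{L:graph}, its values on $K^a$-points are killed by powers of $p$. If its image were infinite, the differences of these values would generate a nonzero abelian subvariety of $A_{K^a}$, which has nonzero torsion prime to $p$. So the image of $\delta$ is finite, and $\tilde T\to T$ is finite.

If $T$ is normal, the finite birational map $\tilde T\to T$ is an isomorphism, which gives (a). If $K=K^a$, Lemma~\ref{L:graph} shows that it is also bijective, hence a universal homeomorphism, and (b) follows.

For (c), choose $n$ such that $p^n$ kills the image of $\delta$. The image $T'$ of $\tilde T$ under $1\times p^n$ is finite and universally homeomorphic to $T$. So for large $m$ the relative Frobenius $T'\to T'^{(p^m)}$ factors through $T$. Multiplication by $p^m$ on $\bA$ factors through the $m$-th relative Frobenius of $\bA$. Hence $p^{n+m}Z$ is represented.

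In (d), the composite $T\to\bA\to\pi_0(\bA)$ factors through a $K$-point, whose fibre is the torsor $A^{(T,Z)}$. The morphism $\psi_{Z_1}\circ\pr_1+\psi_{Z_2}\circ\pr_2$ represents $Z_1\boxplus Z_2$. Finally, the map $\pi_0(\bA)(K)\to H^1(K,A)$ that sends a point to its fibre is a connecting homomorphism, so it is additive.
\end{proof}

\begin{rem}
Weak normality cannot be dropped, even over $\mathbb C$. Let $T$ be obtained from an elliptic curve $X$ by creating a cusp. Every morphism from a regular scheme to $T$ lifts uniquely to $X$, so the diagonal of $X$ defines a family over $T$. It is not represented for the Abel map, because the identity of $X$ does not factor through $T$.
\end{rem}

\section{Inseparable base change}\label{S:insep}

From now on $K$ is imperfect of characteristic $p$, and $F$ denotes an extension field of $K$. \emph{All differential forms are absolute}: $\Omega^j_V=\Omega^j_{V/\Fp}$. If $V$ is smooth over $F$, these sheaves are locally free, possibly of infinite rank. Bloch's formula \cite{Qui} and the map $\dlog\colon\cK_j\to\Omega^j$ give a functorial and multiplicative cycle class map
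\[
\CH^j(V)=H^j(V,\cK_j)\longrightarrow H^j(V,\Omega^j),\qquad z\mapsto\bar z.
\]
Torsors and cup products for finite group schemes are taken in flat cohomology. We fix
\[
d=2p+5,\qquad g=2p+1,\qquad m=(d+2)\,p^g.
\]

\subsection{Varieties of Godeaux--Serre type}\label{SS:GS}
We use the construction of Godeaux and Serre \cite{Ser}, which applies to all finite group schemes (see \cite{ABM}). Let a finite group scheme act linearly on a projective space over the infinite field $K$, freely outside a closed set of codimension greater than $e\geq1$. The quotient is projective, and it is smooth on the image of the free locus. Embed it by invariant forms. A general linear section of dimension $e$ is then smooth, and its preimage is a complete intersection on which the group acts freely.

Let $U,U'$ be vector spaces of dimension $m$ over $\Fp$, and let $\Gm$ act on $\PP(U\oplus U')$ by scaling $U'$. Let $\tilde Q$ be the complement of $\PP(U)\sqcup\PP(U')$, and set $Q=\tilde Q/\mu_p$. Then $Q$ is the $\Gm$-torsor over $M=\PP(U)\times\PP(U')$ of trivializations of $\cL^p$, where $\cL=\cO(1,-1)$.

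If $\ell,\ell'$ are nonzero linear forms on $U,U'$, then $(\ell'/\ell)^p$ is a local fibre coordinate on $Q\to M$. Two such coordinates differ by the $p$-th power of a function on $M$, so they define a global form $\omega=\dlog\bigl((\ell'/\ell)^p\bigr)$ on $Q$. The direct image of $\Omega^j_Q$ on $M$ is $\bigoplus_{k\in\ZZ}(\Omega^j_M\oplus\omega\,\Omega^{j-1}_M)\otimes\cL^{pk}$. By Bott vanishing, the terms with $k\ne0$ have no cohomology in degrees below $m-1$. Hence, in degrees $s<m-1$,
\begin{equation}\label{E:Q}
\bigoplus_{s,j}H^s(Q,\Omega^j)=\Fp[c,h]\oplus\omega\,\Fp[c,h],\qquad c=c_1(\cL),\quad h=c_1(\cO(1,0)).
\end{equation}

Let $V$ be smooth and quasi-projective over $F$, with a line bundle $\cN$. Let $Q_V\to V\times M$ be the $\Gm$-torsor of isomorphisms $\cL^p\cong\cN$; locally on $V$ it is $V\times Q$. We say that a closed subscheme $V'\subset Q_V$ is \emph{of Godeaux--Serre type} if it is smooth over $F$ and if, locally on $V$, its preimage in $V\times\tilde Q$ is a relative complete intersection in $\PP^{2m-1}_V$, of relative dimension $d$, defined by $\mu_p$-invariant forms. The following is a variant of the weak Lefschetz theorem in \cite{ABM}.

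\begin{lem}\label{L:lef}
If $V'\subset Q_V$ is of Godeaux--Serre type, then $H^s(Q_V,\Omega^j)\to H^s(V',\Omega^j)$ is bijective for $s+j\le d-2$.
\end{lem}

\begin{proof}
We show that the fibre of $R\Gamma(Q_V,\Omega^j)\to R\Gamma(V',\Omega^j)$ lies in $D^{\ge d-j}$. This can be checked locally on $V$, so let $V$ be affine and $\cN$ trivial.

The cohomology of $\cO(a,b)$ on $Q_V$, respectively $V'$, is a $\mu_p$-weight space in the cohomology of $\cO(a+b)$ on $V\times\tilde Q$, respectively on the preimage of $V'$. Suppose $a+b\le0$. In degrees below $d$, both of the latter agree with the cohomology of $\PP^{2m-1}_V$: the first because the complement of $\tilde Q$ has codimension $m\ge d+2$, the second because the preimage is a complete intersection. So the fibre of $R\Gamma(Q_V,\mathcal E)\to R\Gamma(V',\mathcal E|_{V'})$ lies in $D^{\ge d}$ for $\mathcal E=\cO(a,b)$. Moreover $R\Gamma(V',\cO(a,b))\in D^{\ge d}$ if $a+b<0$.

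By the Euler sequences, $\Omega^j_{Q_V}$ has a finite filtration whose graded pieces have finite right resolutions by sums of sheaves $\cO(a,b)\otimes\Omega^k_V$ with $a,b\le0$. Hence the fibre lies in $D^{\geq d}$ for $\mathcal E=\Omega^j_{Q_V}$ too, and $R\Gamma(V',\Omega^j_{Q_V}(-e,0)|_{V'})\in D^{\ge d}$ for $e>0$.

Finally, the conormal bundle $I/I^2$ of $V'$ is a sum of line bundles $\cO(-e,0)$ with $e>0$. The kernel of $\Omega^j_{Q_V}|_{V'}\to\Omega^j_{V'}$ has a Koszul resolution whose terms are the tensor products of $\Omega^{j-k}_{Q_V}|_{V'}$ with the $k$-th divided power of $I/I^2$, for $1\le k\le j$. So its cohomology lies in $D^{\ge d-j+1}$, and the claim follows.
\end{proof}

\subsection{An obstruction to algebraicity}

\begin{lem}\label{L:HKR}
Suppose $\cN$ is trivial. Let $V'\subset V\times Q$ be of Godeaux--Serre type and let $z\in\CH^2(V')$. Using Lemma~\ref{L:lef} and \eqref{E:Q}, write
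\[
\bar z=\sum_{k+l\le2}a_{kl}\,c^kh^l+\omega\,r,\qquad a_{kl}\in H^{2-k-l}(V,\Omega^{2-k-l}),\quad r\in H^2(V\times M,\Omega^1).
\]
Then $r=0$.
\end{lem}

\begin{proof}
We use the Hochschild--Kostant--Rosenberg spectral sequence
\[
H^s(-,\Omega^j)\Longrightarrow\HH_{j-s}(-/\Fp),
\]
whose differential $d_n$ raises $(s,j)$ by $(n,n-1)$. It is functorial and multiplicative, and $d_n=0$ for $n<p$ \cite[Thm.~A]{Mun}. These facts extend from smooth $\Fp$-varieties to smooth $F$-varieties by passing to the limit.

The Dennis trace maps the Brown--Gersten spectral sequence of $K$-theory to this one, inducing $\pm\dlog$ on $\cK_1$ and $\cK_2$. By the Gersten resolution, $H^s(\cK_j)=0$ for $s>j$. So the classes of cycles of codimension $1$ or $2$ are permanent cycles.

The next computation is that of \cite{ABM}. Let $u\in\HH_0(Q/\Fp)$ be the trace of $\cL$. Then $u-1$ has leading term $\pm c$, and $(u-1)^p=u^p-1=0$ because $\cL^p$ is trivial on $Q$. So the nonzero class $c^p\in H^p(Q,\Omega^p)$ is a boundary. The only possible source is $H^0(Q,\Omega^1)=\Fp\,\omega$. Hence $d_p\omega=\varepsilon c^p$ with $\varepsilon\ne0$.

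Now $d_p\bar z=0$ in $H^{p+2}(V',\Omega^{p+1})$. Since $2p+3=d-2$, Lemma~\ref{L:lef} gives the same equality on $V\times Q$. By the Leibniz rule,
\[
0=\sum_{k+l\le2}d_p(a_{kl})\,c^kh^l+\varepsilon c^pr\pm\omega\,d_pr.
\]
The differential $d_p$ vanishes on $H^0(V,\cO)$, because $\cO$ is a retract of the Hochschild complex. So the first sum involves only monomials with $k+l\le1<p$. By \eqref{E:Q} and the K\"unneth formula, $r=0$.
\end{proof}

\subsection{The construction}\label{SS:constr}
Choose $\theta\in K\smallsetminus K^p$ and distinct elements $b_1,\dots,b_g\in K^p$. Put
\[
q_a=\theta-b_a,\qquad\Lambda=K[e_1,\dots,e_g]/(e_a^p-q_a)_a,\qquad\Gamma=(\ZZ/p)^g,
\]
and let $\gamma_1,\dots,\gamma_g$ be the standard basis of $\Gamma$. Let $G$ be the group scheme of units of $\Lambda$ of the form $u\,e_1^{n_1}\cdots e_g^{n_g}$, with $u\in\Gm$ and $0\le n_a<p$, whose $p$-th power is $1$. Let $H$ be its Cartier dual. There are exact sequences
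\[
0\to\mu_p\to G\to\Gamma\to0,\qquad0\to\mu_p^g\to H\to\ZZ/p\to0,
\]
which split over $K^a$. The fibre of $H$ over $1\in\ZZ/p$ is $\Spec\Lambda$. Hence, for separably closed $F$,
\begin{equation}\label{E:H}
H^1(F,H)=(F^\times/F^{\times p})^g\big/\langle(q_1,\dots,q_g)\rangle,\qquad\text{and}\qquad H(F)=0\ \text{ if }\theta\notin F^p.
\end{equation}

\subsubsection*{The variety $Y$}
Identify $U_K$ with $K[\Gamma]^{d+2}$ and $U'_K$ with $\Lambda^{d+2}$, so that $G$ acts on both. Over $K^a$ the group $G$ has finitely many subgroup schemes, and no nontrivial one acts by scalars on $K[\Gamma]\oplus\Lambda$. So $G$ acts on $\PP(U\oplus U')_K$ freely outside codimension $d+2$. We obtain a complete intersection $\tilde Y$ of dimension $d$, with free $G$-action and smooth quotient $Y$. Let $y\in H^1(Y,G)$ be the class of $\tilde Y$. The quotient $Y_1=\tilde Y/\mu_p\subset Q_K$ is an \'etale $\Gamma$-cover of $Y$, and it is of Godeaux--Serre type.

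\begin{lem}\label{L:inj}
Let $F$ be separably closed and let $\epsilon\in H^1(F,H)$. View $y\cup\epsilon\in H^2(Y_F,\mu_p)$ as a class in $H^2(Y_F,\Gm)$. If $\dlog(y\cup\epsilon)=0$ in $H^2(Y_F,\Omega^1)$, then $\epsilon=0$.
\end{lem}

\begin{proof}
Represent $\epsilon$ by $u=(u_a)\in(F^\times)^g$. Let $\langle u\rangle\in H^2(\Gamma,F^\times)$ be the class of the commutative extension in which $\gamma_a$ has a lift with $p$-th power $u_a$. Then $y\cup\epsilon$ is a sum of cyclic algebra classes, and up to sign it is the inflation of $\langle u\rangle$. We use the Hochschild--Serre spectral sequence of $Y_{1,F}\to Y_F$. By Lemma~\ref{L:lef} and \eqref{E:Q},
\[
H^0(Y_{1,F},\Omega^1)=\Omega^1_F\oplus F\omega,\qquad H^1(Y_{1,F},\Omega^1)=Fc\oplus Fh.
\]

The bundle $\cO(1,0)$ is $\Gamma$-linearized, so $d_2h=0$. The action of $\gamma_a$ on $\PP(U')$ lifts to multiplication by $e_a$, so the obstruction to linearizing $\cO(0,1)$ is $\pm\langle q\rangle$. Thus $d_2c=\pm\dlog\langle q\rangle$. Also $\gamma_a$ acts through $ve_a\in G$ with $v^p=q_a^{-1}$, so $\gamma_a^*\omega=\omega-\dlog q_a$. Let $\kappa\in\Hom(\Gamma,\Omega^1_F)$ send $\gamma_a$ to $\dlog q_a=d\theta/q_a$. The hypothesis now says that, in $H^2(\Gamma,\Omega^1_F)$,
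\begin{equation}\label{E:HS}
\dlog\langle u\rangle=\beta\,\dlog\langle q\rangle+f\cup\kappa\qquad\text{for some }\beta\in F,\ f\in\Hom(\Gamma,F).
\end{equation}
Restrict to the subgroup generated by $\gamma_a$, and evaluate a cocycle $\varphi$ by $\sum_{k=0}^{p-1}\varphi(k\gamma_a,\gamma_a)$. We get
\[
\dlog u_a=\Bigl(\beta+\tbinom p2f(\gamma_a)\Bigr)\frac{d\theta}{q_a}.
\]
If $d\theta=0$, then every $u_a$ is a $p$-th power and we are done.

Suppose $d\theta\ne0$. The classes $\langle u\rangle$ and $\langle q\rangle$ are given by symmetric cocycles, so antisymmetrizing \eqref{E:HS} shows that $f(\gamma_a)q_a$ is independent of $a$. With $x_a=1/q_a$, we therefore have
\[
\dlog u_a=(\beta x_a+\beta'x_a^2)\,d\theta\qquad\text{for some }\beta'\in F\text{ independent of }a.
\]
Extend $\theta$ to a $p$-basis of $F$ and let $\partial=\partial/\partial\theta$, so that $\partial^p=0$ and $\partial x_a=-x_a^2$. By Jacobson's formula, every logarithmic derivative $w=\partial u/u$ satisfies $\partial^{p-1}w+w^p=0$. Extend $\partial$ to $F[x]$ by $\partial x=-x^2$. The polynomial
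\[
\partial^{p-1}(\beta x+\beta'x^2)+(\beta x+\beta'x^2)^p
\]
has degree at most $2p$ and vanishes at the $2p+1$ distinct points $x_a$. So it is zero. The coefficient of $x^{2p}$ gives $\beta'=0$, and then the coefficient of $x^p$ gives $\beta^p=\beta$. Thus $\beta\in\Fp$ and $u_a\in q_a^\beta F^{\times p}$ for all $a$. By \eqref{E:H}, $\epsilon=0$.
\end{proof}

\subsubsection*{The curve $C$ and the isogeny $\lambda$}
Apply the Godeaux--Serre construction to a sum of copies of the regular representation of $H$. We obtain a complete intersection curve $\tilde C$ with free $H$-action and smooth quotient $C$. We may assume that $\tilde C$ has a $K$-point. Indeed, the pairs consisting of a point of the free locus and a linear section through its image form a rational variety, which dominates the space of linear sections. Let $o\in C(K)$ be the image of this point, $\tau\in H^1(C,H)$ the class of $\tilde C$, and $J$ the Jacobian of $C$.

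The $H$-torsors on $C$ that are trivial at $o$ are classified by $\Hom(G,J)$ \cite[III.4]{Mil}. The homomorphism attached to $\tau$ is injective, since $H^0(\tilde C,\cO)=K$. Dualizing $J\to J/G$ gives an isogeny
\[
0\to H\to B\xrightarrow{\ \lambda\ }J\to0
\]
whose pull-back along $x\mapsto[x-o]$ is $\pm\tau$. Consequently, if $D=\sum n_kx_k$ is a divisor of degree zero with $x_k\in C(F)$, then
\begin{equation}\label{E:lift}
[D]\in\lambda(B(F))\iff\sum n_k\tau(x_k)=0\ \text{ in }H^1(F,H).
\end{equation}

\subsubsection*{The variety $W$}
Let $\cN=\cO_C(o)$; we use this bundle on every scheme over $C$. The scheme $Q_C$ is open in the twist by $\cN$ of $C\times(\PP(U\oplus U')/\mu_p)$. This twist is projective of dimension $2m$, and the complement of $Q_C$ has dimension $m$. Embed it by invariant forms with coefficients in an ample bundle on $C$, and let $W$ be a general linear section of dimension $d+1$.

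As $m\ge d+2$, we have $W\subset Q_C$. By Bertini, $W$ is smooth and geometrically irreducible, and its fibre $W_o$ is smooth. All fibres of $W\to C$ then have dimension $d$, so $W\subset Q_C$ is of Godeaux--Serre type. In particular $\Pic^0_W=J$, because the fibres have $H^0(\cO)$ equal to the ground field and $H^1(\cO)=0$. Note that $\cN\cong\cL^p$ on $W$.

\subsubsection*{The variety $X$}
Let $S=Y\times C$ and $\tilde\alpha=y\cup\tau\in H^2(S,\mu_p)$, with image $\alpha\in H^2(S,\Gm)$. The $\mu_p$-gerbe of $\tilde\alpha$ is trivial on the finite flat cover $\tilde Y\times C$, so it carries a twisted vector bundle of rank $|G|$. Its projectivization is a Severi--Brauer scheme $\pi\colon P\to S$ of class $\pm\alpha$ and relative dimension $n=|G|-1$. The $p$-th power of the twisted bundle $\cO(1)$ descends to a line bundle $\cM$ on $P$. It has degree $p$ on the fibres, and its Kummer class is $\pm\pi^*\tilde\alpha$. Set
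\[
S'=Y\times W,\qquad X=P\times_CW=P\times_SS'.
\]
Then $X$ is smooth, projective and geometrically connected. Both $S'\subset Q_S$ and $X\subset Q_P$ are of Godeaux--Serre type. Since $H^1(\tilde Y,\cO)=0$, a norm argument shows that $\Pic^0_Y$ is finite. Hence $(\Pic^0_X)_{\red}=J$.

\subsection{Cycles on $X$}
The projection $\pr_2\colon X\times_{S'}X\to X$ is a projective bundle; let $\xi$ be its hyperplane class. For $z\in\A^2(X_F)$ we can write
\[
\pr_1^*z=\xi\cdot\pr_2^*D+\pr_2^*w,\qquad D=\pr_{2*}(\xi^{n-1}\cdot\pr_1^*z)\in\A^1(X_F).
\]
There is no term in $\xi^2$, because $z$ is algebraically trivial. We set $\rho(z)=[D]\in J(F)$. As $\rho$ is given by a correspondence over $K$, it is a regular homomorphism over $K$ and over every extension of $K$. For $D\in\Pic^0(C_F)$ we have
\begin{equation}\label{E:MD}
\rho(\cM\cdot D)=pD.
\end{equation}

The next two propositions pull in opposite directions. The first says that $\rho$ lifts along $\lambda$ over separably closed fields. The second says that the lift cannot survive over $K^a$.

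\begin{pro}\label{P:lift}
If $F$ is separably closed and $z\in\A^2(X_F)$, then $\rho(z)\in\lambda(B(F))$.
\end{pro}

\begin{proof}
We work over $F$, and represent $\rho(z)$ by a divisor $D=\sum n_kx_k$ with $x_k\in C(F)$. A subscript $o$ denotes the fibre over $o\in C$.
\medskip

\noindent\textbf{Step 1: Coefficients in Hodge cohomology.}
\'Etale locally on $S$, the map $\pi$ is a product with $\PP^n$. So $R^k\pi_*\Omega^j_P=\Omega^{j-k}_S$ for $k\le 2$, generated by the $k$-th power of the relative hyperplane class. Suppose that $\zeta\in H^2(P,\Omega^2)$ has zero image in $H^0(S,R^2\pi_*\Omega^2)=F$. The Leray spectral sequence then gives a class in $H^1(S,R^1\pi_*\Omega^2)=H^1(S,\Omega^1)$, which we call the \emph{coefficient} of $\zeta$. It is killed by $d_2$.

In the Leray spectral sequence for $\Gm$, the differential $d_2$ sends the generator of $R^1\pi_*\Gm=\ZZ$ to $\pm\alpha$. Applying $\dlog$ and using multiplicativity, we find that every coefficient $a$ satisfies
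\begin{equation}\label{E:leray}
a\cup\dlog\alpha=0\quad\text{in }H^3(S,\Omega^2).
\end{equation}

Coefficients are defined in the same way, and compatibly, for base changes of $\pi$ and for the two variants of $\Omega^\bullet$ used in Step 2. The class $\bar z$ has coefficient $c_1(D)\in H^1(S',\Omega^1)$. Indeed, $H^0(S',\cO)$ and $H^1(S',\Omega^1)$ inject into the corresponding groups of $X$, and after pulling back to $X$ the assertion is the formula defining $\rho$.
\medskip

\noindent\textbf{Step 2: Passing from $X$ to $P$.}
By Lemma~\ref{L:lef}, $\bar z$ comes from a unique class $\zeta_Q\in H^2(Q_P,\Omega^2)$. By the same lemma for $S'\subset Q_S$, its coefficient is $c_1(D)\in H^1(Q_S,\Omega^1)$.

Restrict $\zeta_Q$ to the fibre of $Q_P$ over an $\Fp$-point of $M$. This fibre is the $\Gm$-torsor of $\cN$ over $P$. Take the component of weight zero. We get a class in $H^2(P,\cD^2)$, where $\cD^j$ is the sheaf of $\Gm$-invariant $j$-forms. Locally $\cD^j=\Omega^j_P\oplus\dlog v\wedge\Omega_P^{j-1}$ for a fibre coordinate $v$. The canonical section of $\cN=\cO(P_o)$ trivializes the torsor away from $P_o$. Pulling back along it replaces $v$ by a local equation of $P_o$, or by its inverse, and so defines a map $\cD^j\to\Omega^j_P(\log P_o)$. We obtain a class
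\[
\zeta_{\log}\in H^2(P,\Omega^2(\log P_o))\quad\text{with coefficient}\quad c_1(D)\in H^1(S,\Omega^1(\log S_o)).
\]

Up to sign, the residue of $\zeta_{\log}$ in $H^2(P_o,\Omega^1)$ is obtained as follows: restrict $\zeta_Q$ to $P_o\times Q$, take the coefficient $r$ of $\omega$, and restrict $r$ to the chosen point of $M$. Lemma~\ref{L:HKR}, applied to $P_o\times W_o\subset P_o\times Q$ and the restriction of $z$, shows that $r=0$. So $\zeta_{\log}$ lifts to a class $\zeta\in H^2(P,\Omega^2)$.

The kernel of $H^1(S,\Omega^1)\to H^1(S,\Omega^1(\log S_o))$ is $F\cdot c_1(\cN)$, since $H^0(S_o,\cO)=F$. Hence the coefficient of $\zeta$ is $c_1(D)+\beta c_1(\cN)$ for some $\beta\in F$.
\medskip

\noindent\textbf{Step 3: Integrating along $C$.}
The quotient map $\Omega^2_S\to\Omega^1_Y\boxtimes\Omega^1_{C/F}$ and the trace of $C$ give a map $H^3(S,\Omega^2)\to H^2(Y,\Omega^1)$. For $x\in C(F)$ and $b\in H^2(S,\Omega^1)$, it sends $c_1(\cO_C(x))\cup b$ to $b|_{Y\times x}$, up to a universal sign. Apply this map to \eqref{E:leray}, with $a=c_1(D)+\beta c_1(\cN)$. We have $\alpha|_{Y\times x}=y\cup\tau(x)$ and $\tau(o)=0$, so
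\[
\dlog\Bigl(y\cup\sum n_k\tau(x_k)\Bigr)=0\quad\text{in }H^2(Y,\Omega^1).
\]
Lemma~\ref{L:inj} and \eqref{E:lift} finish the proof.
\end{proof}

\begin{pro}\label{P:vanish}
If $\sigma\in J(K^a)$ and $p\sigma=0$, then $\cM\cdot\sigma=0$ in $\CH^2(X_{K^a})$.
\end{pro}

\begin{proof}
We work over $K^a$. Let $\nu(j)\subset\Omega^j$ be the \'etale sheaf of logarithmic forms. On a smooth variety, the Zariski sheaf $\cK_2$ has no $p$-torsion, and $\dlog$ identifies $\cK_2/p$ with the restriction of $\nu(2)$ to the Zariski site. These are theorems of Suslin and of Bloch--Gabber--Kato; see \cite[\S8]{GL}. In particular, $H^1(X,\cK_2/p)$ injects into $H^1_{\et}(X,\nu(2))$.

The line bundle $\sigma$ is the Bockstein of a section $\tilde\sigma\in H^0(C,\cK_1/p)=H^0(C,\nu(1))$. So $\cM\cdot\sigma\in H^2(X,\cK_2)$ is, up to sign, the Bockstein of $\cM\cup\tilde\sigma\in H^1(X,\cK_2/p)$. It suffices to show that $\tilde\alpha\cup\tilde\sigma$ vanishes in $H^1_{\et}(X,\nu(2))$, where we identify $H^j(-,\mu_p)$ with $H^{j-1}_{\et}(-,\nu(1))$.

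Choose dual splittings $G=\Gamma\times\mu_p$ and $H=\mu_p^g\times\ZZ/p$. Write $y=((y_a),\eta)$ and $\tau=((\tau_a),\chi)$ accordingly. Then
\[
\tilde\alpha\cup\tilde\sigma=\sum_a\pm\,y_a\cup(\tau_a\cup\tilde\sigma)\ \pm\ \eta\cup(\chi\cup\tilde\sigma).
\]
The classes $\tau_a\cup\tilde\sigma$ lie in $H^0(C,\nu(2))$, which is zero because $C$ is a curve over a perfect field. The class $\chi\cup\tilde\sigma$ lies in $H^1_{\et}(C,\nu(1))=\Pic(C)/p$. This group is generated by $\cN$, which is a $p$-th power on $W$. So every term vanishes on $X$.
\end{proof}

\subsection{The failure of base change}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By Proposition~\ref{P:lift} and \eqref{E:H}, there is a unique map
\[
\phi\colon\A^2(X_{K^s})\to B(K^s)\qquad\text{with}\qquad\lambda\circ\phi=\rho.
\]
By uniqueness it is a Galois-equivariant homomorphism. To see that it is regular, take a family over a smooth connected pointed $K^s$-variety $(T,t_0)$, and let $T\to J$ be the morphism given by $\rho$. The separable closure $F$ of $K^s(T)$ is separable over $K$, so $\theta\notin F^p$ and $H(F)=0$. By Proposition~\ref{P:lift}, the generic point of $T$ has a unique lift to $B(F)$. This lift is Galois-invariant, so it is a rational map $T\dashrightarrow B$. It is a morphism, since $\lambda$ is finite and $T$ is normal. On $K^s$-points it is $t\mapsto\phi(Z_t-Z_{t_0})$, again by uniqueness.

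Over $K^a$, let $H_0=(H_{K^a})_{\red}\cong\ZZ/p$ and $B'=B_{K^a}/H_0$. The isogeny $B'\to J_{K^a}$ has infinitesimal kernel, so it is injective on points over every field. The same argument therefore lifts $\rho$ to a regular homomorphism
\[
\phi'\colon\A^2(X_{K^a})\to B'(K^a).
\]

(a) Let $Z\in\CH^2(J\times X)$ be the product of $\cM$ with a Poincar\'e bundle of $C$, so that $Z_D=\cM\cdot D$. By \eqref{E:MD}, the morphism $\psi=\psi_Z\colon J\to B$ satisfies $\lambda\circ\psi=p$. It preserves the origin, so it is an isogeny. Choose $\sigma\in J(K^a)$ such that $\psi(\sigma)$ generates $H_0$. Then $p\sigma=\lambda\psi(\sigma)=0$. By Proposition~\ref{P:vanish}, $Z_\sigma$ vanishes over $K^a$, hence over some finite extension $L$ of $K$ over which $\sigma$ is defined.

If $\phi$ extended to a regular homomorphism over $K^a$, the resulting morphism $J_{K^a}\to B_{K^a}$ would agree with $\psi$ on the dense set $J(K^s)$, and would vanish at $\sigma$. This is impossible. Likewise, the two maps $0,\sigma\colon\Spec L\to J$ pull $Z$ back to the same family, but pull $\psi$ back to different morphisms. So there is no functorial extension to regular schemes.

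(b) Choose a point $b\in\mathbb A^N(L)$ whose coordinates generate $L$, and put $T_1=J\times\mathbb A^N$. The points $s_0=(0,b)$ and $s_1=(\sigma,b)$ are disjoint closed immersions of $\Spec L$ into $T_1$. Let $T$ be the variety obtained by identifying them \cite{Fer}; its functions are those with $f(s_0)=f(s_1)$ in $L$. It is geometrically integral, with normalization $T_1$. There is no ring strictly between the diagonal $L$ and $L\times L$, and $T_1\to T$ is not injective. So $T$ is weakly normal.

A morphism from a connected regular scheme to $T$ either lifts uniquely to $T_1$, or factors through the pinch point and has two lifts, through $s_0$ and $s_1$. Since $Z_0=Z_\sigma=0$ over $L$, the pull-back of $Z$ does not depend on the lift. This defines a family over $T$. If it were represented, then $\psi\circ\pr_J$ would factor through $T$, contradicting $\psi(\sigma)\ne\psi(0)$.

(c) Suppose that $\Ab^2_{X_{K^a}/K^a}=\mathcal J_{K^a}$ for an abelian variety $\mathcal J/K^s$. The class $Z$ induces a homomorphism $f\colon J_{K^a}\to\mathcal J_{K^a}$, and $f(\sigma)=0$ because $Z_\sigma=0$. Homomorphisms of abelian varieties do not change under extension of a separably closed field \cite[Thm.~3.19]{Con}. So $f$ is defined over $K^s$. Let $N\subseteq J_{K^s}$ be its kernel.

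The regular homomorphism $\phi'$ factors through $\mathcal J_{K^a}$. The morphism that it attaches to $Z$ is the composite of $\psi$ with $B_{K^a}\to B'$, since both lift multiplication by $p$. So this composite factors through $f$, and $\psi(N_{K^a})\subseteq H_0$ as schemes. Equality holds because $\sigma\in N(K^a)$. Thus the scheme-theoretic image $\psi(N)$ is a subgroup scheme of $H_{K^s}$ that becomes $\ZZ/p$ over $K^a$. It is therefore \'etale of order $p$, and has a nonzero $K^s$-point. This contradicts \eqref{E:H}.
\end{proof}

\begin{rem}
Since $\phi$ factors through $\Ab^2_{X/K}$, parts (a) and (b) also hold for the algebraic representative of $X$. They hold in every codimension $i\ge2$ as well, because $\CH^2(X)$ is a direct summand of $\CH^i(X\times\PP^{i-2})$ by means of correspondences.
\end{rem}

\end{document}
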